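\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\let\le=\leqslant
\let\ge=\geqslant
\def\CC{\mathbb C}\def\DD{\mathbb D}\def\NN{\mathbb N}
\def\QQ{\mathbb Q}\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\cD{\mathcal D}\def\cO{\mathcal O}\def\cK{\mathcal K}
\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\one{\mathbf 1}\def\eps{\varepsilon}
\def\gr{\operatorname{gr}}\def\lo{\operatorname{lo}}
\def\DR{\operatorname{DR}}\def\Res{\operatorname{Res}}
\def\Ker{\operatorname{Ker}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Order and position of oblique poles]{Order and position of the oblique
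poles of \ $\int_X|f|^{2\lambda}|g|^{2\mu}\,\square$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For arbitrary holomorphic functions $f$ and $g$ in $n+1$ variables, all but
finitely many polar lines of $\int|f|^{2\lambda}|g|^{2\mu}\square$ are
determined, with their orders. The order along $a\lambda+b\mu+c=0$ is at most
the nilpotency order $m$ of a monodromy on nearby cycles. When $g$ is
non-singular, it equals $m$ for $c>(n+1-m)a$, and this bound is optimal.
Explicit bounds are also given when $g$ is singular or is a tuple of functions.
The existence theorem of Barlet and Maire is proved without its auxiliary
hypotheses and with the optimal shift $n-1$. The tools are Hermitian duality,
the Hodge filtration and a complex of Eagon--Northcott type. Three examples are
computed; the last one shows that the remaining lines obey no algebraic
criterion.
\end{abstract}

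\maketitle

\section*{Introduction}

Let $f$ be holomorphic near $0\in\CC^{n+1}$, with a curve $S$ as singular
locus, and let $t$ be a non-singular function which is finite on $S$. An
eigenvalue $\exp(2i\pi\lambda_0)$ of the transversal monodromy of $f$ defines a
local system on $S\setminus\{0\}$. Using the interaction of strata of
\cite{B91}, Barlet and Maire \cite[Theorem 3.2]{BM} showed that if the monodromy
of this local system has a primitive $k$-th root of unity as an eigenvalue,
$k\ge2$, then $\int|f|^{2\lambda}|t|^{2\mu}\square$ has an oblique polar line
through $(\lambda_0-j,-l/k)$, for some $j\in\NN$ and some $l\in[1,k-1]$. They
assume that $\{df\wedge dt=0\}$ is a curve, that the poles of
$\int|f|^{2\lambda}\square$ in $\lambda_0-\NN$ are simple, that $k$ is prime to
the degree of $t$ on the relevant branch of $S$, and a condition on the
monodromy of $f(x,\tau^k)$ at the origin.

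Since then Budur, Shi and Zuo \cite{BSZ} have determined, for any tuple of
functions, the polar locus \emph{modulo integer translations}: its exponential
is the monodromy support. They also extend to tuples the results of Barlet
\cite{B84,B86} which produce poles from Jordan blocks, with lower bounds for the
order. For a single function more is known, by work of Sabbah \cite{Sab02},
Davis, L\H{o}rincz and Yang \cite{DLY}, and L\H{o}rincz and Yang \cite{LY}. In
particular \cite{LY} shows that, from the smallest root of the Bernstein
polynomial in a given class modulo $\ZZ$ onwards, the order of the pole is the
nilpotency order of the monodromy on nearby cycles.

This paper deals with individual polar lines. To a line
$H=\{a\lambda+b\mu+c=0\}$ with $a>0$ we attach a topological invariant $m$ of
its class modulo $\ZZ^2$, and we prove the following.
\begin{enumerate}
\item The order along $H$ is at most $m$. For any $f$ and any non-singular $g$,
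it equals $m$ as soon as $c>(n+1-m)a$. The coefficient $n+1-m$ is optimal for all
$n\ge m\ge1$ (Theorem \ref{main} and Example \ref{ex1}).
\item For arbitrary $g$, equality holds if $c>(n+1-m)(a+b)$, and also if
$c\ge n\max(a,b)+a+b$. This and (1) are proved for tuples $g$ as well.
\item In the situation of \cite{BM}, the four assumptions above can be dropped,
the second coordinate of the point is prescribed by the monodromy, and every
$j\ge n-1$ works. The value $n-1$ is optimal (Corollary \ref{corBM} and Example
\ref{ex2}).
\item Below the bound of (1), being a polar line is not invariant under the
automorphisms of the field $\CC$ (Example \ref{ex3}). So no algebraic criterion
can decide the finitely many remaining lines in general.
\end{enumerate}
For singular $g$ we do not obtain the optimal bound; see Remark \ref{open}.

The use of Hermitian duality and of the Hodge filtration to detect poles is
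taken from \cite{Sab02,DLY}, and the use of duality to bound generating levels
from Saito \cite{Sai09}. The second bound in (2) comes from a different
argument, given in paragraph \ref{singular}. It may be compared with the bound of
Guo and Xiang \cite{GX} for zeros of Bernstein--Sato ideals, in which the
dimension multiplies $a+b$ instead of $\max(a,b)$.

\section{Polar structure of \ $\int_X|f|^{2\lambda}|g|^{2\mu}\,\square$}

Let $X$ be a relatively compact open subset of a domain $Y\subset\CC^{n+1}$, and
let $f,g_1,\dots,g_p$ be non-zero holomorphic functions on $Y$. The case of
\cite{BM} is $p=1$. We write
\[
s=(\lambda,\mu)\in\CC^{1+p},\quad F=(f,g_1,\dots,g_p),\quad
F^s=f^\lambda g^\mu,\quad h=fg_1\cdots g_p,
\]
$\one=(1,\dots,1)$, and $|b|$ for the sum of the entries of a vector $b$. We
denote by $Z(s)$ the meromorphic extension of
$\int_X|f|^{2\lambda}|g|^{2\mu}\square$. Modules are regarded as sheaves on $X$.

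\begin{Thm}\label{SG}
\textsc{Sabbah \cite{Sab87}, Gyoja \cite{Gy}.} There is a finite product $B(s)$
of affine forms $\langle A',s\rangle+c'$, with $A'\in\NN^{1+p}\setminus\{0\}$ and
$c'\in\QQ_{>0}$, such that $B(s)F^s\in\cD[s]F^{s+\one}$ near every point of $X$.
\end{Thm}

Let $B'(\mu)$ be such a polynomial for the tuple $g$. Call a hyperplane
\emph{special} if it is the image of a component of $\{BB'=0\}$ under a map
$s\mapsto\pm s+\kappa$, $\kappa\in\ZZ^{1+p}$. The special hyperplanes form a
locally finite family. By Theorem \ref{SG}, every polar hyperplane of $Z$ is
special and, after a permutation of the functions, is of the form
\begin{equation}\label{H}
H=\{a\lambda+\langle b,\mu\rangle+c=0\},\qquad a\in\NN^*,\ b\in\NN^p,\ c\in\QQ,
\end{equation}
with $c>0$. When $p=1$, the line $H$ is \emph{oblique} if $b\ne0$.

Fix any $H$ as in \eqref{H}. Let $o(H)\ge0$ be the order of the pole of $Z$ along
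$H$, that is, the maximum over all test forms. A rational point
$\alpha=(\lambda_0,\mu_0)$ of $H$ is \emph{generic} if it lies on no special
hyperplane other than $H$. Let $o(\alpha)$ then be the order of the pole of
$\lambda\mapsto Z(\lambda,\mu_0)$ at $\lambda_0$. We have $o(\alpha)\le o(H)$, with
equality outside the zeros of a non-zero meromorphic function on $H$. Multiplying
test forms by $|F^\kappa|^2$ shows that
\begin{equation}\label{mono}
o(H-\kappa)\ge o(H),\qquad o(\alpha-\kappa)\ge o(\alpha)
\qquad(\kappa\in\NN^{1+p}).
\end{equation}

A Hermitian pairing on a $\cD$-module $\cK$, with values in the sheaf
$\mathfrak{Db}$ of distributions and $\cD$-linear in the first variable, is
\emph{non-degenerate} if it identifies $\cK$ with
$\mathcal Hom_{\overline\cD}(\overline\cK,\mathfrak{Db})$. This functor is an exact
anti-equivalence on regular holonomic modules \cite{Ka}. We index the
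Kashiwara--Malgrange filtration along a coordinate $t$ so that $\partial_tt-\beta$
is nilpotent on $\gr_V^\beta$. For $0<\beta\le1$, the module $\gr^\beta_V$
corresponds to the nearby cycles for the eigenvalue $\exp(-2i\pi\beta)$.

\begin{Thm}\label{herm}
\textsc{Sabbah \cite[\S\S3--4]{Sab02}.} Let $\cK$ be regular holonomic, with
rational $V$-filtration along $t$ and a non-degenerate Hermitian pairing
$\mathsf S$. Let $0<\beta\le1$. For $u,v\in V^\beta\cK$, consider the residue at
$\nu=-\beta$ of $|t|^{2\nu}\mathsf S(u,v)$, evaluated on test forms that do not
depend on $t$ near $t=0$. It depends only on the classes of $u$ and $v$ in
$\gr_V^\beta\cK$, and defines a non-degenerate pairing on this module.
\end{Thm}

Let $\alpha=(\lambda_0,\mu_0)$ be generic, with $\beta:=-\lambda_0\in(0,1]$. Put
\[
\cN=\cO[1/g_1\cdots g_p]\,g^{\mu_0},\qquad \cM=\cN[1/f][\lambda]f^\lambda .
\]
Since $B'$ has no zero in $\mu_0+\ZZ^p$, the module $\cN$ is generated by
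$g^{\mu_0+k\one}$ for every $k$. Hence it is the intermediate extension of its
restriction to $\{g_1\cdots g_p\ne0\}$, and $|g|^{2\mu_0}$ defines a
non-degenerate pairing on it. The direct image of $\cN$ by the graph $w=f$
embeds in $\cM$ by
\begin{equation}\label{mal}
u\otimes\partial_w^i\longmapsto
(-1)^i\lambda(\lambda-1)\cdots(\lambda-i+1)\,uf^{\lambda-i},
\qquad \lambda=-\partial_ww,
\end{equation}
and the two modules have the same $V^\beta$. On $\Psi:=\gr_V^\beta\cM$ the
operator $N=\lambda-\lambda_0$ is nilpotent.

\begin{Def}
Let $m(\alpha)$ be the least $k\ge0$ such that $N^k\Psi=0$ on $X$. It does not
change when $\mu_0$ is translated by $\ZZ^p$, and we extend it to all generic
points by $\ZZ^{1+p}$-periodicity. Let $m(H)$ be the maximum of $m(\alpha)$ over
the generic points of $H$.
\end{Def}

Topologically, extend to $X$ the rank one local system with monodromy
$\exp(-2i\pi\mu_{0,i})$ around $g_i=0$, and take its nearby cycles along $f$ for
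the eigenvalue $\exp(2i\pi\lambda_0)$. Then $m(\alpha)$ is the nilpotency order of
the logarithm of the unipotent monodromy on this perverse sheaf. We shall see
that $m(\alpha)\le n+1$.

For $u=u_0(\lambda)f^\lambda g^{\mu_0}$ and $v=v_0(\lambda)f^\lambda g^{\mu_0}$ in
$\cM$, meromorphic extension defines a distribution
\[
\mathsf S(u,v)=u_0(\lambda)\,\overline{v_0(\bar\lambda)}\,
|f|^{2\lambda}|g|^{2\mu_0},
\]
depending meromorphically on $\lambda$. Theorem \ref{herm}, applied on the graph,
says that $\Res_{\lambda=\lambda_0}\mathsf S$ induces a non-degenerate pairing on
$\Psi$. For $\kappa\in\ZZ^{1+p}$ put $E_\kappa=F^{(\lambda,\mu_0)-\kappa}\in\cM$.

\begin{Prop}\label{crit}
Let $m=m(\alpha)$. Then $o(\alpha-\kappa)\le m$ for all $\kappa\in\ZZ^{1+p}$. If
$m\ge1$, equality holds in each of the following cases:
\begin{enumerate}[\rm(a)]
\item the image of $V^\beta\cap\cD[\lambda]E_\kappa$ generates
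$P:=\Psi/\Ker N^{m-1}$ over $\cD$;
\item $F^{\alpha-\kappa}$ generates $\cO[1/h]F^\alpha$ over $\cD$.
\end{enumerate}
\end{Prop}

\begin{proof}
For $u,v\in V^\beta$, the coefficient of $(\lambda-\lambda_0)^{-k-1}$ in
$\mathsf S(u,v)$ is $\Res\mathsf S(N^ku,v)$, which vanishes for $k\ge m$. Any
section of $\cM$ is sent into $V^\beta$ by a real polynomial in $\lambda$ that does
not vanish at $\lambda_0$. So every $\mathsf S(u,v)$ has a pole of order at most
$m$ at $\lambda_0$. This proves the inequality, because
$\mathsf S(E_\kappa,E_\kappa)=Z((\lambda,\mu_0)-\kappa)$.

The pairing
$\mathsf S_\alpha=\lim_{\lambda\to\lambda_0}(\lambda-\lambda_0)^m\mathsf S$ is
linear over $\cD\otimes\overline\cD$ and factors through
$\cM/(\lambda-\lambda_0)\cM=\cO[1/h]F^\alpha$. On $V^\beta$ it equals
$\Res\mathsf S(N^{m-1}\cdot,\cdot)$. Its restriction to $V^\beta$ therefore factors
through $P$, and it is not zero since $N^{m-1}\Psi\ne0$. If
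$o(\alpha-\kappa)<m$, then $\mathsf S_\alpha(E_\kappa,E_\kappa)=0$, so
$\mathsf S_\alpha$ vanishes on all pairs of sections of $\cD[\lambda]E_\kappa$. This
is impossible under (a) or (b).
\end{proof}

\section{Existence and order of polar oblique lines}

This paragraph contains the main theorem and the part of its proof that uses
Hodge theory.

\begin{Thm}\label{main}
Let $H$ be as in \eqref{H} and $m=m(H)$. Then $o(H)\le m\le n+1$, and $o(H)=m$ in
each of the following cases:
\begin{enumerate}[\rm(i)]
\item $dg_1\wedge\dots\wedge dg_p$ vanishes nowhere and $c>(n+1-m)\,a$;
\item $c>(n+1-m)(a+|b|)$;
\item $c\ge n\max(a,b_1,\dots,b_p)+a+|b|$.
\end{enumerate}
\end{Thm}

Only finitely many special hyperplanes with $c>0$ are left undecided. As $X$ may
be taken arbitrarily small, the theorem also locates the points at which a given
order is reached.

We use the following facts on mixed Hodge modules \cite{Sai88,Sai90}. Hodge
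filtrations are indexed as for right modules, and $\lo(\cK)$ is the least $q$
with $F_q\cK\ne0$.
\begin{itemize}
\item Morphisms are strict, and $\lo(\cK(k))=\lo(\cK)+k$.
\item On the nearby cycles $\psi\cK=\bigoplus_{0<\beta\le1}\gr_V^\beta$, the step
$F_q$ is induced by the step $F_{q-1}$ of the direct image by the graph. Hence
$\lo(\psi\cK)\ge\lo(\cK)+1$. Moreover $N:\psi\cK\to\psi\cK(-1)$ is a morphism and
$\mathbf D\psi\cK\simeq\psi(\mathbf D\cK)(-1)$, where $\mathbf D$ denotes duality.
\item The complex $\gr^F_q\DR\cK$ is the Grothendieck dual of
$\gr^F_{-q}\DR\mathbf D\cK$.
\end{itemize}
The last fact shows that $\gr_q^F\DR\cK$ is acyclic for $q>-\lo(\mathbf D\cK)$. Its
cohomology in degree $0$ is the quotient of $\gr^F_q\cK$ by the image of
$\gr^F_{q-1}\cK$ under vector fields. Therefore, as in \cite{Sai09},
\begin{equation}\label{gen}
\cK\ \text{is generated over $\cD$ by}\ F_{-\lo(\mathbf D\cK)}\cK .
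\end{equation}

Let $\alpha$ be generic with $\lambda_0\in[-1,0)$. Consider the direct sum of $\cN$
and of the analogous modules for the Galois conjugates of the character
$\exp(2i\pi\mu_0)$. It underlies a polarizable Hodge module $\cK$ of weight $n+1$,
the intermediate extension of a variation of type $(0,0)$, and
$\lo(\cK)=-n-1$. Let $G_\bullet\cN$ be the Hodge filtration of the summand $\cN$,
renumbered so as to begin with $G_0$. Using \eqref{mal}, put
\[
G_\ell\cM=\sum_{0\le i\le\ell}G_{\ell-i}\cN\otimes\partial_w^i .
\]
Thus $F_q\Psi$ is the image of $V^\beta\cap G_{q+n}\cM$.

\begin{Lem}\label{level}
If $m=m(\alpha)\ge1$, the image of $V^\beta\cap G_{n+1-m}\cM$ generates $P$. In
particular $m\le n+1$.
\end{Lem}

\begin{proof}
Put $\psi=\psi_f\cK$. We have $\lo(\psi)\ge-n$, and $\mathbf D\cK\simeq\cK(n+1)$
gives $\mathbf D\psi\simeq\psi(n)$. Let $Q$ be the image of
$N^{m-1}:\psi\to\psi(1-m)$. Then $\mathbf DQ$ is a quotient of $\psi(n+m-1)$, so
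$\lo(\mathbf DQ)\ge m-1$. By \eqref{gen} and strictness, $Q$ is generated by the
image of $F_{1-m}\psi$. Finally $P$ is a filtered direct summand of $Q$.
\end{proof}

\begin{Prop}\label{point}
Let $\alpha=(\lambda_0,\mu_0)$ be generic, with $\lambda_0\in[-1,0)$ and all entries
of $\mu_0$ negative. Put $\ell=n+1-m(\alpha)$ and let $k\ge\ell$ be an integer.
Then $o(\alpha-(k,\ell\one))=m(\alpha)$. If $dg_1\wedge\dots\wedge dg_p$ vanishes
nowhere, then already $o(\alpha-(k,0))=m(\alpha)$.
\end{Prop}

\begin{proof}
We may assume $m(\alpha)\ge1$. By Lemma \ref{level} and Proposition
\ref{crit}(a), it is enough to show that $G_\ell\cM\subset\cD[\lambda]E_\kappa$, for
$\kappa=(k,\ell\one)$ and $\kappa=(k,0)$ respectively.

Where $g_1\cdots g_p=0$ is a normal crossing divisor $\{x_1\cdots x_r=0\}$, the
sheaf $G_0\cN$ is generated by the monomial of $\cN$ whose exponents lie in
$(-1,0)$, and $G_j\cN=F_j\cD\cdot G_0\cN$; see \cite{Sai90,MP}. Since $\mu_0$ is
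negative, we have there $G_0\cN\subset\cO g^{\mu_0}$ and
$G_j\cN\subset\cO g^{\mu_0-j\one}$. The last inclusion holds outside a set of
codimension two, hence everywhere. With \eqref{mal}, it gives
$G_\ell\cM\subset\cO[\lambda]f^{\lambda-\ell}g^{\mu_0-\ell\one}$, which settles the
first case.

In the second case the divisor has normal crossings everywhere, so
$G_j\cN\subset F_j\cD\cdot g^{\mu_0}$. For $u\in\cN$ and a vector field $\partial$,
\[
(\partial u)f^{\lambda-i}
=\partial\bigl(uf^{\lambda-i}\bigr)-(\lambda-i)(\partial f)\,uf^{\lambda-i-1}.
\]
By induction on $j$ we get
$G_j\cN\cdot f^{\lambda-i}\subset\cD[\lambda]f^{\lambda-i-j}g^{\mu_0}$. Hence
$G_\ell\cM\subset\cD[\lambda]f^{\lambda-\ell}g^{\mu_0}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, except case {\rm(iii)}]
Proposition \ref{crit} and Lemma \ref{level} give $o(H)\le m\le n+1$. We may now
assume $m\ge1$.

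We first check that the generic points with $m(\alpha)=m$ are dense among the
real points of $H$. The sequence $o(H-k\one)$ is non-decreasing and bounded; let
$o_\infty$ be its limit. For any generic $\alpha\in H$, Proposition \ref{point}
and \eqref{mono} give $m(\alpha)=o(\alpha-k\one)\le o_\infty$ for $k$ large. Now fix
$k$ with $o(H-k\one)=o_\infty$. Outside the zeros of a non-zero meromorphic
function on $H$, we have $m(\alpha)\ge o(\alpha-k\one)=o_\infty$. So $m=o_\infty$,
and the density follows.

Put $\ell=n+1-m$. In case (i), choose a generic point $(\lambda',\mu_0)$ of $H$ at
which $m$ is attained, with $\mu_0$ negative and so small that $\lambda'<-\ell$.
Then $\lambda'=\lambda_0-k$ with $\lambda_0\in[-1,0)$ and $k\ge\ell$, and
Proposition \ref{point} gives $o(H)\ge m$.

In case (ii), the hyperplane $H+\ell\one$ meets the open negative orthant. So $H$
contains a generic point $(\lambda_0-k,\mu_0-\ell\one)$ at which $m$ is attained,
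with $\lambda_0\in[-1,0)$, $k\ge\ell$ and $\mu_0$ negative. Proposition
\ref{point} applies again.
\end{proof}

\section{Duality and generation}\label{singular}

Case (iii) of Theorem \ref{main} follows at once from Proposition \ref{crit}(b)
and the next result, applied to a generic point of $H$ at which $m(H)$ is
attained. In this paragraph we write $r=p+1$, $F=(F_1,\dots,F_r)$, $A=(a,b)$ and
$U=\{h\ne0\}$.

\begin{Prop}\label{EN}
If $c\ge n\max_iA_i+|A|$ and $\alpha\in H$ is generic, then
$\cO[1/h]F^\alpha=\cD F^\alpha$.
\end{Prop}

\begin{proof}
We construct a retraction of $\cO[1/h]F^\alpha$ onto $\cD F^\alpha$.

\emph{Step 1: the dual module.} Let $R=\CC[\eps]_{(\eps)}$, $\cD_R=\cD\otimes R$ and
$s'=-\alpha+\eps\one$. The submodules $\cD_RF^{s'+k\one}$ of
$(\cO[1/h]\otimes R)F^{s'}$ coincide for all large $k$; call this module $\cL$. By
Beilinson's construction of the extension $j_!$ (see \cite[\S4.2]{BB} and
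\cite[\S3.8]{Gin}), $\cL/\eps\cL$ is the holonomic dual of $\cO[1/h]F^\alpha$. We
claim that
\begin{equation}\label{inL}
F^{s'-\one-\kappa}\in\cL\qquad\text{for}\ \kappa\in\NN^r,\ |\kappa|\le n .
\end{equation}
Put $\alpha'=-\alpha-\one-\kappa$. Then
$\langle A,\alpha'\rangle=c-|A|-\langle A,\kappa\rangle\ge0$. Suppose that a factor
$\langle A',s\rangle+c'$ of $B$ vanishes at $\alpha'+k\one$ for some $k\in\NN$. As
$\alpha$ is generic, $A'$ is a positive multiple of $A$. The factor is then
positive at that point, a contradiction. So all the $B(\alpha'+k\one+\eps\one)$
are units of $R$, and Theorem \ref{SG} gives \eqref{inL}.

\emph{Step 2: a complex with few poles.} Let $\Lambda^\bullet$ be the exterior
algebra of $\Omega^1\oplus\cO e_1\oplus\dots\oplus\cO e_r$, with $de_i=0$, and put
$\sigma=\one-s'$. On $\Lambda^\bullet\otimes R[\xi_1,\dots,\xi_r]$ define
\[
\nabla(\omega\xi^\kappa)=\Bigl(d\omega+\sum_i\bigl[\xi_i(dF_i+F_ie_i)
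+(\kappa_i+\sigma_i)e_i\bigr]\wedge\omega\Bigr)\xi^\kappa .
\]
With $e_i=d\xi_i/\xi_i$, this is the de Rham differential twisted by
$\xi^\sigma\exp(\sum\xi_iF_i)$, so $\nabla^2=0$. The form
$\Theta=\bigwedge_i(dF_i+F_ie_i)$ satisfies
\[
\nabla(u\Theta)=\Bigl(du+u\sum_i(\sigma_i-1)e_i\Bigr)\wedge\Theta
\qquad(u\in\cO).
\]
We therefore have a subcomplex, of Eagon--Northcott type,
\[
C^0=(\cO\otimes R)\Theta,\qquad
C^q=\Lambda^{q+r}\otimes R[\xi]_{\le q-1}\quad(1\le q\le n+1),
\]
where the subscript bounds the degree in $\xi$. Its terms are free of finite
rank over $\cO\otimes R$.

After inverting $h$, put $z_i=\xi_iF_i$ and $e'_i=e_i+dF_i/F_i$. Write $e'_J$ for
the product of the $e_i'$ with $i\in J$, and $e'=e_1'\wedge\dots\wedge e'_r$. In this
frame $\nabla$ is the differential of the tensor product of two complexes. The
first is the de Rham complex of $F^{-\sigma}$. The second has the basis
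$e'_Jz^\kappa$ over $R$, and the differential
\[
e'_Jz^\kappa\longmapsto
\sum_i(z_i+\kappa_i+\sigma_i)\,e_i'\wedge e'_J\,z^\kappa .
\]
So we obtain an $\cO$-linear morphism of complexes
$I:C^\bullet\to(\Omega^\bullet[1/h]\otimes R)F^{-\sigma}$ by sending to zero the
terms with $|J|<r$ and setting, for $\omega\in\Omega^\bullet[1/h]$,
\[
I(\omega\wedge e'z^\kappa)=(-1)^{|\kappa|}
\prod_i\sigma_i(\sigma_i+1)\cdots(\sigma_i+\kappa_i-1)\ \omega F^{-\sigma}.
\]
We have $I(\Theta)=F^{s'}$. Moreover $I(C^{n+1})$ lies in the sum of the sheaves
$(\Omega^{n+1}\otimes R)F^{s'-\one-\kappa}$ with $|\kappa|\le n$. By \eqref{inL}, it
lies in $\Omega^{n+1}\otimes\cL$.

Let $L_k$ be the subcomplex spanned by the $e'_Jz^\kappa$ with
$|\kappa|+r-|J|\le k$. Then $L_0=Re'$. For $k\ge1$, the quotient $L_k/L_{k-1}$ is a
homogeneous part of the Koszul complex of $z_1,\dots,z_r$, and it is split exact.
On $U$, filter $C^\bullet$ by the degree $q$ in $\Omega^\bullet$. The graded pieces
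are $\cO\otimes L_0$ for $q=0$ and $\Omega^q\otimes L_{q-1}$ for $q\ge1$. Hence on
$U$ the morphism $I$ is a filtered quasi-isomorphism, and it remains one after
setting $\eps=0$.

\emph{Step 3: the retraction.} Let $\widetilde C^\bullet$ be the complex of free
right $\cD$-modules $(C^\bullet/\eps C^\bullet)\otimes_\cO\cD$ induced by the
differential operators $\nabla$. By Step 2, $I$ gives a morphism
\[
\widetilde C^\bullet[n+1]\longrightarrow\Omega^{n+1}\otimes\cL/\eps\cL
\]
which is a quasi-isomorphism on $U$. Apply $R\mathcal Hom_\cD(\,\cdot\,,\cD)[n+1]$
and take cohomology in degree $0$. As $\widetilde C^0$ is free of rank one, we
obtain a $\cD$-linear map
\[
\cO[1/h]F^\alpha\longrightarrow\cD/\mathcal I,
\]
for some left ideal $\mathcal I$. On $U$ this map is an isomorphism, and it sends
$F^\alpha$ to the class of $1$, because $I(\Theta)=F^{-\alpha}$ at $\eps=0$. So
$\mathcal I$ annihilates $F^\alpha$ on $U$, hence everywhere. The composite
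\[
\cO[1/h]F^\alpha\longrightarrow\cD/\mathcal I\longrightarrow
\cD F^\alpha\subset\cO[1/h]F^\alpha
\]
is the identity on $U$. It is then the identity, since $\cO[1/h]F^\alpha$ has no
$h$-torsion. This proves the proposition, and completes the proof of Theorem
\ref{main}.
\end{proof}

\begin{Rem}\label{open}
For $p=1$ and $m\ge1$, case (iii) applies when $c\ge n\max(a,b)+a+b$. Example
\ref{ex1} gives non-polar lines with $m=1$ and $c$ arbitrarily close to
$n\max(a,b)$. So the term that grows with the dimension is the right one. We do
not know whether $c>n\max(a,b)$ suffices when $f$ and $g$ are both singular.
\end{Rem}

\section{Interaction of strata and the optimal shift}

We now take $p=1$ and $n\ge1$, and we assume that $g=t$ is non-singular. When
the oblique line is produced by two successive monodromies, one unit can be
gained on the shift that Theorem \ref{main}(i) provides.

\begin{Thm}\label{inter}
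Let $f$ be arbitrary, $\lambda_0\in[-1,0)$ and $\mu_0\in(-1,0)$. Let
$\psi_{f,\lambda_0}$ be the nearby cycles of $f$ for the eigenvalue
$\exp(2i\pi\lambda_0)$. Suppose that $\exp(2i\pi\mu_0)$ is an eigenvalue of the
monodromy of $t$ on $\psi_t\psi_{f,\lambda_0}$ at some point of $X$. Then, for every
integer $j\ge n-1$, an oblique polar line of
$\int_X|f|^{2\lambda}|t|^{2\mu}\square$ passes through $(\lambda_0-j,\mu_0)$.
\end{Thm}

\begin{proof}
Take $\cN=\cO$ in the constructions of paragraphs 1 and 2, so that
$\cM=\cO[1/f][\lambda]f^\lambda$ and $\Psi=\gr_V^{-\lambda_0}\cM$. Let $V_t$ be the
filtration of $\Psi$ along $t=0$. By hypothesis $\Phi=\gr_{V_t}^{-\mu_0}\Psi$ is not
zero. Theorem \ref{herm}, applied twice, shows that
\begin{equation}\label{iter}
(u,v)\longmapsto\Res_{\mu=\mu_0}\Bigl(|t|^{2\mu}
\Res_{\lambda=\lambda_0}\mathsf S(u,v)\Bigr)
\end{equation}
induces a non-degenerate pairing on $\Phi$.

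The module $\Phi$ is a filtered direct summand of the mixed Hodge module
$\cK'=\psi_t\psi_f\QQ^H[n+1]$ on $\{t=0\}$. We have $\lo(\cK')\ge1-n$ and
$\mathbf D\cK'\simeq\cK'(n-1)$. By \eqref{gen}, $\Phi$ is generated by $F_0\Phi$.
Sections of $F_0\Phi$ lift to $F_{-1}\Psi$, and then to
\[
G_{n-1}\cM\subset\cO[\lambda]f^{\lambda-j}.
\]
So \eqref{iter} is not zero for two sections $u,v$ of
$\cO[\lambda]f^{\lambda-j}$. For these, $|t|^{2\mu}\mathsf S(u,v)$ is a finite sum
$\sum_i\lambda^i\varphi_iZ(\lambda-j,\mu)$ with smooth functions $\varphi_i$. Taking
the residue in $\lambda$ commutes with multiplication by $|t|^{2\mu}$ for
$\operatorname{Re}\mu\gg0$, since the distributions involved have finite order.
Consequently some Laurent coefficient of $Z$ along the line
$\lambda=\lambda_0-j$ has a pole at $\mu_0$.

The line $\mu=\mu_0$ is not polar, because $t$ is non-singular and
$\mu_0\notin\ZZ$. If no oblique polar line passed through $(\lambda_0-j,\mu_0)$,
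then $(\lambda-\lambda_0+j)^KZ$ would be holomorphic near this point for some $K$.
All these Laurent coefficients would then be holomorphic at $\mu_0$, a
contradiction.
\end{proof}

Suppose now that the singular locus $S$ of $f$ is a curve through $0$. Suppose
also that $t|_S$ is finite and proper onto a disc $\DD$, that it vanishes only at
$0$, and that it is a covering over $\DD^*=\DD\setminus\{0\}$. For
$\lambda_0\in(-1,0)$, the generalized eigenspaces for $\exp(2i\pi\lambda_0)$ in the
cohomology $H^{n-1}$ of the transversal Milnor fibres form a local system on
$S\setminus\{0\}$. As in \cite{BM}, let $\Theta_0$ be the monodromy of its direct
image on $\DD^*$.

\begin{Cor}\label{corBM}
Let $\mu_0\in(-1,0)$ be such that $\exp(2i\pi\mu_0)$ is an eigenvalue of
$\Theta_0$. Then, for every integer $j\ge n-1$, an oblique polar line passes
through $(\lambda_0-j,\mu_0)$.
\end{Cor}

\begin{proof}
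The perverse sheaf $\psi_{f,\lambda_0}$ is supported on $S$, and off the origin it
is the above local system, up to a shift. Nearby cycles commute with the proper
direct image by $t|_S$. So the stalk of $\psi_t\psi_{f,\lambda_0}$ at $0$, with its
monodromy, is the fibre of the direct image with $\Theta_0$. Apply Theorem
\ref{inter}.
\end{proof}

\begin{Rem}
Let $\zeta$ be an eigenvalue of the monodromy of the local system along a branch
of $S$ on which $t$ has degree $d$. Then all the $d$-th roots of $\zeta$ are
eigenvalues of $\Theta_0$. If $\zeta$ has order $k\ge2$ and $d$ is prime to $k$, one
of these roots is $\exp(-2i\pi l/k)$ with $1\le l\le k-1$. So Corollary
\ref{corBM} contains \cite[Theorem 3.2]{BM}.
\end{Rem}

\section{Examples}

In all the examples $g=t$ and $X$ is a small neighbourhood of the origin. Put
$\gamma(\theta)=\Gamma(\theta)/\Gamma(1-\theta)$, which is positive on $(0,1)$. With
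$d^2z$ denoting Lebesgue measure, the Fourier transform formula
\[
\int_\CC e^{\tau z-\bar\tau\bar z}|z|^{2\theta-2}d^2z
=\pi\gamma(\theta)|\tau|^{-2\theta}
\]
gives, for $\mu\ge0$ and $\lambda$ negative and close to $0$,
\begin{equation}\label{four}
\langle Z(\lambda,\mu),\varphi\rangle
=\frac{\gamma(\lambda+1)}{\pi}\int_\CC|\tau|^{-2\lambda-2}J(\tau)\,d^2\tau,
\qquad J(\tau)=\int e^{\tau f-\bar\tau\bar f}|t|^{2\mu}\varphi .
\end{equation}
So the non-integral poles in $\lambda$ are read from the expansion of $J$ at
infinity. A term $|\tau|^{-2\theta}(\log|\tau|)^{k-1}$ gives a pole of order $k$ at
$-\theta$, and a term $C|\tau|^{-2\theta}$ gives the residue $C\gamma(1-\theta)$. Terms
with unequal exponents of $\tau$ and $\bar\tau$ give nothing.

If $f$ is a sum of monomials in separate variables, it is enough, by density, to
use test forms that are products. Then $J$ is a product of integrals
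\[
\int e^{\tau M-\bar\tau\bar M}\prod_i|x_i|^{2\nu_i}\varphi,\qquad
M=\prod_ix_i^{e_i},
\]
whose expansions are classical and are obtained by Mellin transformation. In such
an integral, an exponent $\theta$ of $\tau^{-1}$ belongs to one of the sets
$(\nu_i+\NN^*)/e_i$. The accompanying power of $\log|\tau|$ is smaller than the
number of these sets that contain $\theta$. Suppose that there are $k$ variables,
all with the same $e$ and $\nu$, that $\theta=(\nu+1)/e\notin\ZZ$, and that
$\varphi$ is Lebesgue measure near $0$. Then the leading term is a non-zero
multiple of $|\tau|^{-2\theta}(\log|\tau|)^{k-1}$. For $k=1$ it is
\begin{equation}\label{lead}
\frac{\pi}{e}\,\gamma(\theta)\,|\tau|^{-2\theta}.
\end{equation}

\begin{Ex}\label{ex1}
Let $1\le m\le n$, let $e_m,\dots,e_n\ge2$ be pairwise coprime, and put
\[
f=t+(x_1\cdots x_m)^{e_m}+x_{m+1}^{e_{m+1}}+\dots+x_n^{e_n},\qquad
c=n+1-m-\sum_{i=m}^n\frac1{e_i}.
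\]
The line $H=\{\lambda+\mu+c=0\}$ satisfies $m(H)=m$ but is not polar. Letting the
$e_i$ tend to infinity shows that the coefficient $n+1-m$ in Theorem
\ref{main}(i) cannot be lowered.
\end{Ex}

\begin{proof}
By \eqref{four}, the oblique polar lines have order at most $m$ and are among the
lines
\[
\lambda+\mu+k+\sum_{i=m}^nk_i/e_i=0,\qquad k,k_i\in\NN^*.
\]
If the constant term is congruent to $c$ modulo $\ZZ$, then $k_i\equiv-1$ modulo
$e_i$ for all $i$. The constant term is then at least $c+1$, so $H$ is not polar.
Next take a test form equal to
$|x_1\cdots x_m|^{2e_m-4}\prod_{i>m}|x_i|^{2e_i-4}$ near $0$. The leading term of
$J$ gives a pole of order $m$ along $\lambda+\mu+c+1=0$. By \eqref{mono} and
Theorem \ref{main}, $m(H)=m$.
\end{proof}

\begin{Ex}\label{ex2}
Let $n\ge2$, let $e_1,\dots,e_n$ be pairwise coprime with $\sum1/e_i<1$, and put
\[
f=x_1^{e_1}+\dots+x_{n-1}^{e_{n-1}}+tx_n^{e_n},\qquad
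\lambda_0=-1+\sum_{i=1}^n\frac1{e_i},\qquad \mu_0=-\frac1{e_n}.
\]
An oblique polar line passes through $(\lambda_0-j,\mu_0)$ if and only if
$j\ge n-1$. So the shift in Theorem \ref{inter} and Corollary \ref{corBM} is
optimal.
\end{Ex}

\begin{proof}
The singular locus is the $t$-axis. The periods of $\prod x_i^{e_i-2}\,dx/df$ on the
transversal fibre $\{f=w\}$ are constant multiples, not all zero, of
$w^{n-2-\lambda_0}t^{-1-\mu_0}$. Hence $\exp(2i\pi\mu_0)$ is an eigenvalue of
$\Theta_0$ for this $\lambda_0$, and Corollary \ref{corBM} applies.

Conversely, by \eqref{four} the oblique polar lines are among the lines
\[
\lambda+\mu+k+\sum_{i<n}k_i/e_i=0,\qquad k,k_i\in\NN^*.
\]
Such a line contains $(\lambda_0-j,\mu_0)$ only if
$j=k-1+\sum_{i<n}(k_i+1)/e_i$. By coprimality each $(k_i+1)/e_i$ is then a positive
integer, so $j\ge n-1$.
\end{proof}

For $(e_1,e_2)=(3,2)$ this is the first example worked out in the last section of
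\cite{BM}. Its oblique lines have direction $(1,1)$, not $(3,1)$; see also the
discussion of the examples of \cite{BM} in \cite{BSZ}.

\begin{Ex}\label{ex3}
Let $n=2$ and, for $u\in\CC$,
\[
f_u=x^8+y^8+t^{13}+x^3y^2t^5+u\,xyt^{10}.
\]
The line $H=\{26\lambda+2\mu+9=0\}$ is polar for
$\int|f_u|^{2\lambda}|t|^{2\mu}\square$ near the origin if and only if
\begin{equation}\label{circle}
|u|^2\ne\frac{\gamma(5/8)\,\gamma(7/8)}{4\,\gamma(1/4)^2}.
\end{equation}
The same condition decides whether $-9/26$ is a pole of
$\int|f_u|^{2\lambda}\square$.
\end{Ex}

\begin{proof}
Put $P_0=x^8+y^8+t^{13}$, $P_1=x^3y^2t^5$ and $P_2=xyt^{10}$. For the weights
$(13,13,8)$, the polynomial $P_i$ has degree $104+i$. Use weighted polar
coordinates $(\rho^{13}\xi_1,\rho^{13}\xi_2,\rho^8\xi_3)$, with $\xi$ in the unit
sphere $S^5$. For a test function $\varphi$ with small support,
\[
\langle Z,\varphi\rangle=\int_0^\infty\rho^{2(104\lambda+8\mu+34)-1}
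G(\rho,\lambda,\mu)\,d\rho,
\]
\[
G=\int_{S^5}|P_0+\rho P_1+u\rho^2P_2|^{2\lambda}\,|\xi_3|^{2\mu}\,
\varphi(\rho\cdot\xi)\,d\varsigma ,
\]
where $\varsigma$ is a smooth measure invariant under the rotations of the
coordinates. On $S^5$ the zero sets of $P_0$ and $\xi_3$ are smooth and
transversal, and this persists for small $\rho$. So $G$ is smooth in $\rho$ and
holomorphic in $(\lambda,\mu)$ as long as $\lambda,\mu\notin-\NN^*$. The pole along
$H$ is therefore at most simple, and its residue in $\lambda$ is $1/208$ times the
coefficient of $\rho^4$ in $G$.

We have $\varphi(\rho\cdot\xi)=\varphi(0)+O(\rho^8)$. Invariance under the weighted
circle action leaves only the product of the coefficient of $\rho^2$ in
$(P_0+\rho P_1+u\rho^2P_2)^\lambda$, namely
\[
\lambda uP_2P_0^{\lambda-1}+\tbinom\lambda2P_1^2P_0^{\lambda-2},
\]
with its antiholomorphic counterpart. The two cross terms integrate to zero, as
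one sees by multiplying $\xi_1$ by a primitive $8$-th root of unity. Hence the
residue is
\[
\varphi(0)\Bigl(\lambda^2|u|^2R_1+\tbinom\lambda2^2R_2\Bigr).
\]
Here, by the same polar coordinates, $R_1$ and $R_2$ are the residues along $H$ of
\[
\int|P_0|^{2\lambda-2}|t|^{2\mu}|P_2|^2\chi
\qquad\text{and}\qquad
\int|P_0|^{2\lambda-4}|t|^{2\mu}|P_1|^4\chi ,
\]
for a cut-off function $\chi$ equal to $1$ near $0$. Put
$C=\frac{\pi^3}{832}\,\gamma\bigl(\frac{\mu+11}{13}\bigr)$. Formulas \eqref{four}
and \eqref{lead} give
\[
R_1=C\,\gamma(\lambda)\,\gamma(1/4)^2,\qquad
R_2=C\,\gamma(\lambda-1)\,\gamma(7/8)\,\gamma(5/8).
\]
Since $\lambda^2\gamma(\lambda)=-\gamma(\lambda+1)$ and
$\binom\lambda2^2\gamma(\lambda-1)=\frac14\gamma(\lambda+1)$, the residue equals
\[
\varphi(0)\,C\,\gamma(\lambda+1)
\Bigl(\tfrac14\gamma(5/8)\gamma(7/8)-|u|^2\gamma(1/4)^2\Bigr).
\]
The factor $C\gamma(\lambda+1)$ is finite and non-zero at the point $(-9/26,0)$ of
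$H$. Both assertions follow.
\end{proof}

The circle excluded by \eqref{circle} contains transcendental numbers, and so does
its complement. Any two transcendental numbers are conjugate under an
automorphism of $\CC$. Thus there are two conjugate polynomials $f_u$ and $f_{u'}$
such that the rational line $H$ is polar for exactly one of them. In particular,
whether a line is polar cannot be decided from the Bernstein--Sato ideals, nor
from any algebraic property of the module $\cD[\lambda,\mu]f^\lambda t^\mu$.

\end{document}
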